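\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Poly}{\mathbb P}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\mh}{\widehat{\boldsymbol m}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
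\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Perfectness of the Bessel system of mixed type]
{Perfectness of the Bessel System of Mixed Type:\\
An Arithmetic Criterion and a Dense Exceptional Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bessel system of mixed type is defined by a \(q\times p\) matrix weight
whose moments have \(r\) Gamma factors in the numerator and \(q>r\) in the
denominator. Its polynomial vectors and their normality were known for
near-diagonal row multi-indices. Here both vectors are computed for every
balanced index pair, and the perfectness of the system is studied.

For all \(p,q,r\), the system is perfect whenever its parameters satisfy
finitely many inequalities for one non-archimedean absolute value. In
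particular, the rational parameters giving perfect systems are dense among
the real ones. The system is perfect throughout the positive real region if
and only if \(r=0\). If \(1\le r\le q-2\) and \(p>q-r\), the parameters for
which it is not perfect are also dense, in both the real and the complex
parameter spaces. If \(r=q-1\ge1\) and \(p\ge2\), then for any real row
parameters perfectness fails at arbitrarily large column parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of weights is perfect, in the sense of Mahler \cite{Mahler}, if each
of its Hermite--Pad\'e problems has a solution that is unique up to a factor
and has components of maximal degree. The notion applies equally to
multiple orthogonality of mixed type, where two multi-indices act on a
matrix of weights \cite{DaemsKuijlaars}. The usual proofs of perfectness rest
on positivity on the real line. This is so for Nikishin systems, treated by
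Fidalgo Prieto and L\'opez Lagomasino \cite{FidalgoLopez}, and for the partial
Christoffel transforms recently studied by Kozhan \cite{Kozhan}. Weights of
Bessel type live on a complex contour, so these arguments do not apply to
them directly.

The Bessel polynomials of Krall and Frink \cite{KrallFrink} have two multiple
extensions: the multiple Bessel polynomials of Aptekarev, Branquinho and
Van Assche \cite{ABV}, and the Bessel-like system of Wolfs \cite{Wolfs}; see
Lima \cite{Lima} for related step-line polynomials. Ma\~nas
\cite{ManasBessel} placed both in a single \(q\times p\) system, with row
parameters \(\ba\in\Cx^r\), \(\bb\in\Cx^q\), where \(0\le r<q\), and column
parameters \(\bk\in\Cx^p\). Theorem~4.1 of \cite{ManasBessel} gives the two
polynomial vectors when the entries of the row multi-index differ by at most
one. In that range the same paper proves weak normality, and shows by an
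example with \(p=q=2\), \(r=1\) that a component can lose degree. Among its
open questions are the removal of the near-diagonal restriction and the
determination of connected parameter regions of strong normality.

The restriction is also present in the explicit formulas for the Jacobi and
Laguerre systems of mixed type \cite{ManasHyper}. In the later article
\cite{ManasSkew}, total positivity gives the Chebyshev property at every
multi-index for a Jacobi family, whereas full rank of the Bessel moment
matrices is obtained near the diagonal.

The present article treats all multi-indices. First, both polynomial vectors
are computed for every balanced pair (Theorem~\ref{thm:explicit}). The
near-diagonal formulas persist with one extra factor, a determinant whose
order measures the distance to the near-diagonal range. This step builds on
the rational-function method of \cite{Wolfs,ManasBessel}. The main question is
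then whether all these determinants can be nonzero at once.

When \(r=0\), they are factorial Schur polynomials. The tableau formula of
Macdonald and of Goulden and Greene \cite{Macdonald,GouldenGreene} then gives
perfectness for real parameters with \(\kappa_i+b_j>-1\)
(Proposition~\ref{prop:pure}). No such statement holds for \(r\ge1\). The first
main result, Theorem~\ref{thm:arithmetic}, replaces positivity by arithmetic:
for every \(p,q,r\), finitely many non-archimedean inequalities among the
parameters imply perfectness. Proving nonvanishing by divisibility is an old
device of transcendence theory. Here it takes the form of a zero count in
nested discs, valid for all multi-indices at once. It provides explicit
perfect systems, and a dense set of them with rational parameters.

The second main result, Theorem~\ref{thm:dense}, shows that this perfectness
is unstable in the usual topology. If \(1\le r\le q-2\) and \(p>q-r\), then
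every admissible real parameter tuple can be made non-perfect by an
arbitrarily small common shift of the \(\kappa_i\). Hence, in this range, the
perfect and the non-perfect parameters are both dense, and there is no open
region on which all pairs are strongly normal. For \(r=q-1\ge1\) and
\(p\ge2\) a weaker statement is obtained: no real region of the form
\(\min_i\kappa_i>\kappa_0\) consists of perfect systems. Whether open regions
of perfectness exist for \(r\ge1\) and \(p\le q-r\) is not decided here.

The article has the following structure. Section~\ref{sec:framework} fixes
the notation and expresses normality through evaluation determinants.
Section~\ref{sec:explicit} gives the polynomial vectors.
Section~\ref{sec:perfect} proves the two perfectness criteria, and
Section~\ref{sec:loss} proves the density theorem. Open questions are
collected in Section~\ref{sec:conclusions}.

\section{Mixed-type framework and notation}
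\label{sec:framework}

For a vector \(\boldsymbol c\), write
\(\Gamma(t+\boldsymbol c)=\prod_h\Gamma(t+c_h)\) and
\((t+\boldsymbol c)_{\bmm}=\prod_h(t+c_h)_{m_h}\); a scalar subscript applies
to every component. Let \(\Poly_n\) be the space of polynomials of degree at
most \(n\), with \(\Poly_{-1}=\{0\}\), and let \(\be_j\) be the standard basis
vectors.

\begin{definition}[Admissible parameters]
Let \(0\le r<q\). The tuple \((\ba,\bb,\bk)\in\Cx^{r+q+p}\) is admissible if
the \(b_j\) are distinct, the \(\kappa_i\) are distinct modulo \(\Z\), no
\(a_\rho-b_j\) is an integer, and no \(\kappa_i+a_\rho\) or \(\kappa_i+b_j\) is
a negative integer.
\end{definition}

Admissibility is assumed throughout. It excludes a locally finite union of
hyperplanes. In contrast with \cite{ManasBessel}, the differences
\(b_j-b_h\) may be nonzero integers. The Bessel matrix weight has entries
\[
C_{j,i}(z)=\sum_{k=0}^\infty
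\frac{\Gamma(k+1+\kappa_i+\ba)}{\Gamma(k+1+\kappa_i+\bb+\be_j)}\,z^{-k-1},
\qquad 1\le j\le q,\quad 1\le i\le p.
\]
With
\[
G(t)=\frac{\Gamma(t+\ba)}{\Gamma(t+\bb)},\qquad
\phi_{j,d}(t)=\frac{(t+\ba)_d}{(t+\bb)_d\,(t+b_j+d)},\qquad
t_{i,k}=\kappa_i+1+k,
\]
its moments are
\begin{equation}\label{eq:moments}
\oint_{|z|=1}z^{d+k}C_{j,i}(z)\frac{\mathrm dz}{2\pi\mathrm i}
=G(t_{i,k})\,\phi_{j,d}(t_{i,k}),\qquad d,k\in\N_0.
\end{equation}
The nodes \(t_{i,k}\) are distinct, and \(G\) is finite and nonzero at each of
them.

For \(\bn\in\N_0^p\) and \(\bmm\in\N_0^q\), let \(\mathscr M_{\bn,\bmm}\) be
the matrix \eqref{eq:moments} with rows \((j,d)\), \(d<m_j\), and columns
\((i,k)\), \(k<n_i\). The pair \((\bn,\bmm)\) is \(A\)-balanced if
\(|\bn|=|\bmm|+1\). The \(A\)-problem then asks for
\(A^{(i)}\in\Poly_{n_i-1}\) with
\[
\sum_{i=1}^p\oint_{|z|=1} z^dC_{j,i}(z)A^{(i)}(z)\dd z=0,
\qquad 0\le d<m_j,\quad 1\le j\le q.
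\]
The pair is \(B\)-balanced if \(|\bmm|=|\bn|+1\). The \(B\)-problem then asks
for \(B^{(j)}\in\Poly_{m_j-1}\) with
\[
\sum_{j=1}^q\oint_{|z|=1} z^kB^{(j)}(z)C_{j,i}(z)\dd z=0,
\qquad 0\le k<n_i,\quad 1\le i\le p.
\]
The coefficient vectors of the solutions form the right and the left kernel
of \(\mathscr M_{\bn,\bmm}\), respectively.

\begin{definition}[Normality and perfectness]
A balanced pair is weakly normal if its solution space has dimension one. It
is strongly normal if, in addition, a nonzero solution attains every
nonnegative degree bound. The system, or its parameter tuple, is perfect if
all balanced pairs are strongly normal.
\end{definition}

This is Mahler's convention; in \cite{ManasHyper} the word ``perfect'' refers
to weak normality only. For \(N=|\bmm|\), put
\[
V_{\bmm}=\operatorname{span}\{\phi_{j,d}:d<m_j\},\qquad
\Delta_{\bmm}(t_1,\dots,t_N)=\det\bigl[\phi_{j,d}(t_k)\bigr]_{d<m_j,\ 1\le k\le N}.
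\]
Also let \(\mathcal X_{\bn}=\{t_{i,k}:k<n_i\}\) and
\(\omega_{\bn}(t)=\prod_{x\in\mathcal X_{\bn}}(t-x)\).

\begin{lemma}[Determinantal criterion]\label{lem:criterion}
The system is perfect if and only if
\(\Delta_{\bmm}(\mathcal X_{\bn})\ne0\) whenever \(|\bn|=|\bmm|\).
\end{lemma}

\begin{proof}
For a balanced pair, the signed maximal minors of \(\mathscr M_{\bn,\bmm}\)
form a kernel vector, which is nonzero exactly when the pair is weakly
normal. The top coefficients of its components are
\(\pm\det\mathscr M_{\bn-\be_i,\bmm}\) on the \(A\)-side and
\(\pm\det\mathscr M_{\bn,\bmm-\be_j}\) on the \(B\)-side. Every square moment
matrix arises in this way. By \eqref{eq:moments}, its determinant is a nonzero
multiple of the corresponding evaluation determinant.
\end{proof}

\section{Hypergeometric representation for arbitrary index pairs}
\label{sec:explicit}

Given \(\bmm\in\N_0^q\), set
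\[
M=\max_jm_j,\qquad \widehat m_j=\max\{m_j,M-1\},\qquad \delta=|\mh|-|\bmm|.
\]
Thus \(\mh\) is the smallest near-diagonal multi-index above \(\bmm\). For
rational functions \(f\) and \(g\), let \(\langle f,g\rangle\) be the sum of the
residues of \(fg\) at the points of \(\bigcup_j(-b_j+\Z)\). Define
\[
\chi_{j,d}(t)=\lambda_j\frac{(t+\bb)_{d+1}}{(t+\ba)_{d+1}\,(t+b_j+d)},\qquad
\lambda_j=\frac{\prod_\rho(a_\rho-b_j)}{\prod_{h\ne j}(b_h-b_j)},
\]
and, for a polynomial \(P\), the determinant of order \(\delta\)
\[
\mathcal D_{\bmm}[P]=\det\left[\left\langle
\frac{t^kP(t)}{(t+\bb)_{\mh}},\chi_{j,d}\right\rangle
\right]_{m_j\le d<\widehat m_j,\ 0\le k<\delta}.
\]
It equals one when \(\bmm\) is near the diagonal.

\begin{theorem}[Explicit polynomial vectors]\label{thm:explicit}
Let \((\bn,\bmm)\) be any balanced pair.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If it is \(A\)-balanced, the \(A\)-problem is solved by
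\[
A^{(i)}(z)=\sum_{k=0}^{n_i-1}
\frac{\Gamma(t_{i,k}+\bb+\mh)}{\Gamma(t_{i,k}+\ba)\,\omega_{\bn}'(t_{i,k})}\,
\mathcal D_{\bmm}\!\left[\frac{\omega_{\bn}(t)}{t-t_{i,k}}\right]z^k.
\]
\item If it is \(B\)-balanced, the \(B\)-problem is solved by
\[
B^{(j)}(z)=\sum_{d=0}^{m_j-1}\langle R,\chi_{j,d}\rangle z^d,\qquad
R(x)=\frac{\omega_{\bn}(x)}{(x+\bb)_{\mh}}\,
\mathcal D_{\bmm}\bigl[(t-x)\omega_{\bn}(t)\bigr].
\]
\end{enumerate}
In either case the vector is nonzero if and only if the pair is weakly
normal. For \(n_i\ge1\), \(\deg A^{(i)}=n_i-1\) if and only if
\(\mathcal D_{\bmm}[\omega_{\bn-\be_i}]\ne0\). For \(m_j\ge1\),
\(\deg B^{(j)}=m_j-1\) if and only if
\(\mathcal D_{\bmm-\be_j}[\omega_{\bn}]\ne0\).
\end{theorem}

The proof uses two lemmas. The first is a dual form of the reconstruction of
simple fractions in \cite{Wolfs} and \cite[Lemma~4.3]{ManasBessel}.

\begin{lemma}[Duality]\label{lem:duality}
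One has \(\langle\phi_{h,e},\chi_{j,d}\rangle=1\) if \((h,e)=(j,d)\), and
\(\langle\phi_{h,e},\chi_{j,d}\rangle=0\) otherwise. In particular, the
\(\phi_{j,d}\) are linearly independent.
\end{lemma}

\begin{proof}
With \(\varrho(t)=(t+\ba)_1/(t+\bb)_1\),
\[
\phi_{h,e}(t)\chi_{j,d}(t)=\frac{\lambda_j}{(t+b_h+e)(t+b_j+d)}\,
\frac{\prod_{l=0}^{e-1}\varrho(t+l)}{\prod_{l=0}^{d}\varrho(t+l)}.
\]
If \(e>d\), all poles are counted and the function is \(\mathrm O(t^{-2})\), so
the residues sum to zero. If \(e<d\), or if \(e=d\) and \(h\ne j\), the two
linear factors cancel against the numerators of \(1/\varrho(t+e)\) and
\(1/\varrho(t+d)\). The remaining poles lie in \(\bigcup_\rho(-a_\rho+\Z)\) and
are not counted. If \((h,e)=(j,d)\), only the simple pole \(-b_j-d\) is counted,
and its residue is one.
\end{proof}

\begin{lemma}[Factorization]\label{lem:factorization}
There is a constant \(c_{\bmm}\ne0\), independent of \(t_1,\dots,t_N\), such
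that
\[
\Delta_{\bmm}(t_1,\dots,t_N)=c_{\bmm}\,
\frac{\prod_{k<l}(t_l-t_k)}{\prod_k(t_k+\bb)_{\mh}}\,\mathcal D_{\bmm}[P],
\qquad P(t)=\prod_{k=1}^N(t-t_k).
\]
\end{lemma}

\begin{proof}
Since \(\mh\) is near the diagonal, \(V_{\mh}\) is contained in
\(\Poly_{N+\delta-1}/(t+\bb)_{\mh}\). By Lemma~\ref{lem:duality} the two
spaces have the same dimension, so they coincide. Consider on this space the
\(N\) evaluations at the \(t_k\) and the \(\delta\) functionals
\(\langle\cdot,\chi_{j,d}\rangle\) with \(m_j\le d<\widehat m_j\). In the basis
\(\phi_{j,d}\) their matrix is block triangular, with determinant
\(\pm\Delta_{\bmm}\). Now use the basis with numerators
\(1,t,\dots,t^{N-1},P,tP,\dots,t^{\delta-1}P\). The matrix is again block
triangular, and its determinant is the asserted product without
\(c_{\bmm}\). These numerators are a unitriangular transform of the monomials,
so the determinant of the change of basis does not depend on the \(t_k\).
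\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Deleting the \(l\)-th node \(x\) of \(\mathcal X_{\bn}\) divides the
Vandermonde product by \((-1)^{|\bn|-l}\omega_{\bn}'(x)\). Hence, by
\eqref{eq:moments} and Lemma~\ref{lem:factorization}, the coefficients in (i)
are the signed maximal minors of \(\mathscr M_{\bn,\bmm}\), up to a common
nonzero factor. In (ii), the same lemma shows that \(R(x)\) is a nonzero
constant times \(\Delta_{\bmm}(\mathcal X_{\bn},x)\). Expanding along the last
column shows that \(R\in V_{\bmm}\) and that its coordinates are again the
signed maximal minors, up to a common nonzero factor. By
Lemma~\ref{lem:duality}, these coordinates are \(\langle R,\chi_{j,d}\rangle\).
The remaining assertions follow as in Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
If the \(b_j\) are distinct modulo \(\Z\), the poles \(-b_h-l\) of \(R\) are
simple, and the sums \(\sum_d\chi_{j,d}(-b_h-l)z^d\) are the terminating
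hypergeometric blocks of \cite{Wolfs,ManasBessel}. For \(\delta=0\) one
recovers \cite[Theorem~4.1]{ManasBessel}, up to normalization.
\end{remark}

\section{Strong normality of all balanced pairs}
\label{sec:perfect}

For \(0\le d<M\), put
\[
J_d=\{j:m_j>d\},\qquad k_d=|J_d|,\qquad
Q_d(t)=(t+\bb)_d\prod_{j\in J_d}(t+b_j+d).
\]
The sets \(J_d\) decrease with \(d\). Since the \(b_j\) are distinct, partial
fractions give
\begin{equation}\label{eq:levels}
\operatorname{span}\{\phi_{j,d}:j\in J_d\}=\frac{(t+\ba)_d}{Q_d(t)}\,\Poly_{k_d-1}.
\end{equation}

\subsection{The positive real region}

The positive region is the set of admissible real tuples such that
\(\kappa_i+a_\rho>-1\) and \(\kappa_i+b_j>-1\) for all \(i,\rho,j\).

\begin{proposition}[The pure Bessel case]\label{prop:pure}
For any \(p\) and \(q\), the system is perfect throughout the positive region
if and only if \(r=0\).
\end{proposition}

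\begin{proof}
The tableau formula for factorial Schur polynomials
\cite[6th variation]{Macdonald}, \cite{GouldenGreene} states that, for a
partition \(\eta\) with at most \(N\) parts,
\begin{equation}\label{eq:tableau}
\frac{\det\bigl[\prod_{l=1}^{\eta_i+N-i}(t_k+c_l)\bigr]_{i,k=1}^N}
{\prod_{k<l}(t_k-t_l)}
=\sum_{\mathsf T}\prod_{(i,j)\in\eta}
\bigl(t_{\mathsf T(i,j)}+c_{\mathsf T(i,j)+j-i}\bigr),
\end{equation}
where \(\mathsf T\) runs over the semistandard tableaux of shape \(\eta\) with
entries in \(\{1,\dots,N\}\).

Let \(r=0\). Relabel the rows so that \(m_1\ge\dots\ge m_q\), and set
\(\gamma_{qd+j}=b_j+d\). Let \(e_1<\dots<e_N\) be the integers \(qd+j\) with
\(d<m_j\). By \eqref{eq:levels}, the functions
\(\prod_{l=1}^{e_i}(t+\gamma_l)^{-1}\) form a basis of \(V_{\bmm}\). After
multiplication by \(\prod_{l=1}^{e_N}(t+\gamma_l)\), they become the rows in
\eqref{eq:tableau}, with \(c_l=\gamma_{e_N+1-l}\) and
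\(\eta_i=e_N-e_i-N+i\). At the nodes \(\mathcal X_{\bn}\), each factor on the
right of \eqref{eq:tableau} is at least \(\min_{i,j}(\kappa_i+b_j+1)>0\).
Lemma~\ref{lem:criterion} gives perfectness.

Let \(r\ge1\). For \(\bn=2\be_1\) and \(\bmm=2\be_1\), the determinant vanishes
when \(g(\kappa_1+1)=g(\kappa_1+2)\), where
\(g=\phi_{1,1}/\phi_{1,0}=(t+\ba)_1/(t+\bb+\be_1)_1\). Take the \(a_\rho\)
positive and the \(b_j\) so large that \(g(2)>g(1)\). Since \(g(t+1)<g(t)\) for
large \(t\), equality holds for some \(\kappa_1>0\).
\end{proof}

\subsection{An arithmetic criterion}

\begin{theorem}[Non-archimedean perfectness]\label{thm:arithmetic}
Let \(|\cdot|_v\) be a non-archimedean absolute value on the field
\(\Q(\ba,\bb,\bk)\). Put
\[
R_1=\max\bigl\{1,\ \max_i|\kappa_i+b_1|_v\bigr\},\qquad
R_j=|b_j-b_1|_v\quad(2\le j\le q).
\]
If
\begin{equation}\label{eq:chamber}
R_1<R_2<\dots<R_q,\qquad |a_\rho-b_1|_v>R_{q-1}\quad(1\le\rho\le r),
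\end{equation}
then the Bessel system of mixed type is perfect.
\end{theorem}

Extend \(|\cdot|_v\) to the algebraic closure, and consider there the discs
\(\mathbb D_h=\{t:|t+b_1|_v\le R_h\}\). For a nonzero polynomial \(P\), let
\(z_h(P)\) be its number of zeros in \(\mathbb D_h\), with multiplicity. The
following standard fact is a form of Rouch\'e's theorem that needs no
comparison of sizes.

\begin{lemma}\label{lem:rouche}
If \(z_h(P)<z_h(Q)\), then \(P+Q\ne0\) and \(z_h(P+Q)\le z_h(Q)\).
\end{lemma}

\begin{proof}
For \(P=\sum_kc_k(t+b_1)^k\), put \(\|P\|=\max_k|c_k|_vR_h^k\). By the theory of
Newton polygons \cite[Chapter~IV]{Koblitz}, \(z_h(P)\) is the largest index at
which the maximum is attained. If \(\|P\|>\|Q\|\), then \(z_h(P+Q)=z_h(P)\).
Otherwise all terms of \(P\) have size at most \(\|Q\|\), and those of index at
least \(z_h(Q)\) have size less than \(\|Q\|\). Then \(z_h(P+Q)=z_h(Q)\).
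\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
Integers have absolute value at most one, so the discs
\(\mathbb D_1\subset\dots\subset\mathbb D_q\) are invariant under integer
translations. Thus all nodes lie in \(\mathbb D_1\). By \eqref{eq:chamber}, a
point of \(-b_j+\Z\) lies in \(\mathbb D_h\) exactly when \(j\le h\), and no
point of \(-a_\rho+\Z\) lies in \(\mathbb D_{q-1}\).

Let \(f\) be a nontrivial combination of the \(\phi_{j,d}\), \(d<m_j\), with
coefficients in \(\Q(\ba,\bb,\bk)\). It is nonzero by Lemma~\ref{lem:duality}.
By Lemma~\ref{lem:criterion}, it suffices to show that \(f\) has fewer than
\(|\bmm|\) zeros in \(\mathbb D_1\). Using \eqref{eq:levels}, write
\[
f=\sum_{d=0}^{M-1}\frac{(t+\ba)_dP_d}{Q_d},\quad P_d\in\Poly_{k_d-1},
\qquad\text{and put}\qquad
F_d=Q_d\sum_{e=0}^{d}\frac{(t+\ba)_eP_e}{Q_e}.
\]
Then \(F_0=P_0\) and, for \(d\ge1\),
\begin{equation}\label{eq:horner}
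F_d=(t+\ba)_dP_d+H_dF_{d-1},\qquad
H_d=\prod_{j\notin J_{d-1}}(t+b_j+d-1)\prod_{j\in J_d}(t+b_j+d).
\end{equation}
In particular, the \(F_d\) are polynomials. With \(N_d=k_0+\dots+k_d\), it will
be shown by induction that
\begin{equation}\label{eq:count}
F_d=0\qquad\text{or}\qquad z_{k_d}(F_d)<N_d.
\end{equation}

If \(d=0\) or \(k_{d-1}=q\), then \(\deg F_d<\deg Q_d=N_d\), and
\eqref{eq:count} holds. Suppose that \(k_{d-1}<q\). The polynomial \(H_d\) has
one linear factor for each \(j\) outside the set \(J_{d-1}\setminus J_d\), which
has \(k_{d-1}-k_d\) elements. Hence \(z_h(H_d)\) is at most \(k_d\) for
\(h=k_d\), is at least \(k_d\) for \(h=k_{d-1}\), and increases by at most one
when \(h\) increases by one. Choose \(h\) with
\[
k_d\le h\le k_{d-1},\qquad z_h(H_d)=k_d.
\]
Since \(h<q\), the first summand in \eqref{eq:horner} is zero or has fewer than
\(k_d\) zeros in \(\mathbb D_h\). By the induction hypothesis, the second is
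zero or has between \(k_d\) and \(k_d+N_{d-1}-1=N_d-1\) zeros there.
Lemma~\ref{lem:rouche} shows that \(F_d=0\) or \(z_h(F_d)<N_d\). This proves
\eqref{eq:count}, because \(k_d\le h\). Finally, \(F_{M-1}=Q_{M-1}f\ne0\) and
\(N_{M-1}=|\bmm|\).
\end{proof}

\begin{example}\label{ex:dyadic}
For every \(p\) and all \(0\le r<q\), the parameters
\[
a_\rho=2^{-q},\qquad b_1=0,\qquad b_j=2^{1-j}\quad(j\ge2),\qquad
\kappa_i=\frac{i}{2p+1}
\]
are perfect. Indeed, the \(2\)-adic absolute value gives \(R_j=2^{j-1}\) and
\(|a_\rho-b_1|_2=2^q\).
\end{example}

\begin{corollary}[Density of perfect parameters]\label{cor:dense-perfect}
The perfect tuples with entries in \(\Q\) are dense in \(\R^{r+q+p}\), and those
with entries in \(\Q(\mathrm i)\) are dense in \(\Cx^{r+q+p}\). In both spaces
the non-perfect tuples have Lebesgue measure zero.
\end{corollary}

\begin{proof}
Let \(\Z_{(2)}\) be the ring of fractions with odd denominator. The inequalities
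\eqref{eq:chamber} in Example~\ref{ex:dyadic} are preserved when elements of
\(\Z_{(2)}\), or of \(\Z_{(2)}[\mathrm i]\), are added to the parameters. These
rings are dense in \(\R\) and \(\Cx\), and the admissible set is open and dense.
Moreover, each of the countably many determinants
\(\Delta_{\bmm}(\mathcal X_{\bn})\) is a rational function of the parameters,
and the example shows that it is not identically zero.
\end{proof}

\section{The exceptional set}
\label{sec:loss}

Throughout this section,
\[
r\ge1,\qquad s=q-r,\qquad p>s.
\]

\begin{theorem}[Loss of perfectness]\label{thm:dense}
Let \((\ba,\bb,\bk)\) be admissible, and suppose that the \(a_\rho\) of minimal
real part all coincide. This is automatic for real parameters.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(s\ge2\). For infinitely many \(N\) there are multi-indices with
\(|\bn|=|\bmm|=N\) and a number \(\varepsilon_N=\mathrm O(1/\log N)\), real if
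the parameters are real, such that \(\det\mathscr M_{\bn,\bmm}=0\) when every
\(\kappa_i\) is replaced by \(\kappa_i+\varepsilon_N\). Consequently, the
non-perfect admissible tuples are dense in \(\R^{r+q+p}\) and in
\(\Cx^{r+q+p}\).
\item Let \(s=1\), and let \(\ba,\bb\) be real. For every \(\kappa_0\in\R\) there
is \(\bk'\in(\kappa_0,\infty)^p\) such that \((\ba,\bb,\bk')\) is admissible and
not perfect.
\end{enumerate}
\end{theorem}

The proof uses \(s\) rows and \(s+1\) columns of the weight. The moment
determinant is first written in the form \(\det(I+E)\). For suitable proportions
among the \(n_i\), only the last rows of \(E\) and one of its first rows survive
as \(N\to\infty\). The last rows give a nonzero constant. The single row gives a
factor \(1-Z_N\), where \(Z_N\) comes from the rightmost pole of \(G\). A shift of
\(\bk\) of order \(1/\log N\) moves \(Z_N\) through the value one.

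Below, \(C\) denotes positive constants that may change from line to line and
do not depend on \(N\) or on the matrix indices. The symbol \(N^{\mathrm O(1)}\)
denotes a positive quantity whose logarithm is \(\mathrm O(\log N)\).

\subsection{Reduction of the moment determinant}

For \(\nu=sd+j\), with \(d\in\Z\) and \(0\le j<s\), define
\[
\psi_\nu(x)=s^{-\nu}\,\frac{G(x/s+d)}{\prod_{h=1}^{j+1}(x/s+d+b_h)},\qquad
u_\nu=\frac{\psi_{\nu-1}}{\psi_\nu}.
\]
Let \(\bmm\) be the multi-index of norm \(N\) with
\(m_1\ge\dots\ge m_s\ge m_1-1\) and \(m_{s+1}=\dots=m_q=0\). By
\eqref{eq:levels}, the functions \(\psi_\nu(st)\), \(0\le\nu<N\), form a basis of
\(G\,V_{\bmm}\).

The function \(u_\nu(x-\nu)\) is rational, equals \(x+\mathrm O(1)\) at infinity,
and depends only on \(\nu\) modulo \(s\). Hence every sufficiently large integer
\(L\) has the following properties. The zeros and poles of \(u_\nu\) lie in
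\(|x+\nu|<L\), and for \(|x+\nu|\ge L\),
\begin{equation}\label{eq:u}
|u_\nu(x)-x-\nu|\le L,\qquad
\frac1{u_\nu(x)}=\sum_{n\ge0}\frac{c_{\nu,n}}{(x+\nu)^{n+1}},\quad
|c_{\nu,n}|\le L^n.
\end{equation}
For \(\nu<\mu\), let \(\mathcal R_{\nu,\mu}\) be the boundary of the rectangle
\([-\mu-L,-\nu+L]+\mathrm i[-L,L]\). Each of its points is within \(2L\) of some
\(x'\in[-\mu,-\nu]\), and the \(n\)-th smallest of the numbers \(|x'+l|\),
\(\nu<l<\mu\), is at most \(n\). Therefore
\begin{equation}\label{eq:product}
|u_{\nu+1}\cdots u_{\mu-1}|\le(3L+1)_{\mu-\nu-1}\qquad\text{on }\mathcal R_{\nu,\mu}.
\end{equation}

For \(0\le\nu,\mu<N\), put
\[
f_\nu=\frac{\psi_\nu}{\psi_{N-1}}=u_{\nu+1}\cdots u_{N-1},\qquad
g_\mu=\frac1{u_\mu\cdots u_{N-1}}.
\]
Let \(x_1,\dots,x_N\) be distinct points that are not poles of any \(f_\nu\), and
set
\[
\omega(x)=\prod_{k=1}^N(x-x_k),\qquad
D_N=\frac{\det[f_\nu(x_k)]}{\det[x_k^{N-1-\nu}]}.
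\]
If these points form the set \(s\mathcal X_{\bn}\), then \(D_N\) is a nonzero
multiple of \(\det\mathscr M_{\bn,\bmm}\). Write \([\,\cdot\,]_+\) for the
polynomial part, and \([x^{-1}]\) for the coefficient of \(x^{-1}\), in the
expansion at infinity. Let \(\ell_\nu(P)\) be the sum of the residues of
\(f_\nu P/\omega\) at the poles of \(f_\nu\), and define
\[
T_{\nu\mu}=[x^{-1}]\,f_\nu g_\mu,\qquad
K_{\nu\mu}=\ell_\nu\bigl([\omega g_\mu]_+\bigr).
\]
Written as a double contour integral, \(K\) has a shape familiar from the
correlation kernels of Gelfand--Tsetlin patterns \cite{Petrov}.

\begin{lemma}\label{lem:reduction}
One has \(D_N=\det(T-K)\). The matrix \(T\) is upper unitriangular,
\(T_{\nu,\nu+1}=0\), and \(|T_{\nu,\nu+j}|\le(3L+1)_j\) for \(j\ge2\).
\end{lemma}

\begin{proof}
The function \(y\mapsto\ell_\nu\bigl((y-\cdot)^{-1}\bigr)\) is the sum of the
principal parts of \(f_\nu/\omega\) at the poles of \(f_\nu\). Hence
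\[
P_\nu(y)=f_\nu(y)-\omega(y)\,\ell_\nu\bigl((y-\cdot)^{-1}\bigr)
\]
belongs to \(\Poly_{N-1}\) and agrees with \(f_\nu\) at the \(x_k\). Thus \(D_N\)
is the determinant of the \(P_\nu\) in the basis \(y^{N-1-\nu}\). Since
\(g_\mu\sim y^{\mu-N}\), the matrix \([y^{-1}]\,y^{N-1-\nu}g_\mu\) is
unitriangular. It follows that
\(D_N=\det\bigl([y^{-1}]\,P_\nu g_\mu\bigr)=\det(T-K)\). Finally,
\(f_\nu g_\mu\sim x^{\mu-\nu-1}\), and \(f_\nu g_\mu=u_{\nu+1}\cdots u_{\mu-1}\)
for \(\mu>\nu\). The bound follows by integrating \eqref{eq:product}.
\end{proof}

\subsection{A limiting determinant}

The classical von Koch expansion \(\det(I+E)=\sum_S\det E_S\), over all finite
principal submatrices, will be used. Suppose that
\(|E_{\nu\mu}|\,w_\nu/w_\mu\le\epsilon_\nu\) for some positive weights \(w_\nu\),
and that \(\sum_\nu\epsilon_\nu\le C\). Hadamard's inequality gives
\(|\det E_S|\le|S|^{|S|/2}\prod_{\nu\in S}\epsilon_\nu\). Hence the expansion
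converges absolutely and, for each finite index set \(S_0\),
\begin{equation}\label{eq:koch}
\bigl|\det(I+E)-\det(I+E)_{S_0}\bigr|
\le\sum_{n\ge1}\frac{n^{n/2}C^{n-1}}{(n-1)!}\sum_{\nu\notin S_0}\epsilon_\nu.
\end{equation}

Fix the residue class of \(N\) modulo \(s\). Then \(U_j(\xi)=u_{N-j}(\xi-N)\) and
\(T^\infty_{ii'}=T_{N-i,N-i'}\) do not depend on \(N\). For \(i,i'\ge1\) and
\(\theta\in\Cx\), let
\[
K^\infty_{ii'}(\theta)=\frac1{(2\pi\mathrm i)^2}\oint\oint
\frac{U_1(\xi)\cdots U_{i-1}(\xi)}{U_1(\eta)\cdots U_{i'}(\eta)}\,
\frac{\e^{\theta(\xi-\eta)}}{\eta-\xi}\dd\eta\dd\xi.
\]
Here \(\xi\) runs over \(\mathcal R_{-i,0}\), and \(\eta\) over a circle enclosing
this rectangle and the zeros of \(U_1\cdots U_{i'}\).

\begin{lemma}\label{lem:limit}
The function \(\Phi(\theta)=\det\bigl(T^\infty-K^\infty(\theta)\bigr)\) is
holomorphic in the convex domain \(2|\theta|-\Re\theta<\log2\), and
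\(\Phi(0)=1\). In particular, its zeros in \([0,\log2)\) are isolated.
\end{lemma}

\begin{proof}
Take for \(\eta\) the circle with center \(i+i'\) and radius \(i+2i'+3L\). On it,
\(|\eta-\xi|\ge1\) and \(|U_j(\eta)|\ge i'+j\) for \(j\le i'\). Together with
\eqref{eq:product}, this gives
\[
|K^\infty_{ii'}(\theta)|\le C(ii')^C\,\frac{i!\,i'!}{(2i')!}\,
\e^{(2|\theta|-\Re\theta)(i+i')}.
\]
With \(w_i=1/(2^ii!)\), it follows that
\[
|K^\infty_{ii'}(\theta)|\frac{w_i}{w_{i'}}\le
C(ii')^C\left(\frac{\e^{2|\theta|-\Re\theta}}2\right)^{i+i'}.
\]
For \(j=i-i'\in\{2,\dots,i-1\}\), Lemma~\ref{lem:reduction} gives
\(|T^\infty_{ii'}|w_i/w_{i'}\le Cj^C2^{-j}\binom ij^{-1}\le Ci^{-2}\). Thus
\eqref{eq:koch} applies with \(\epsilon_i=\mathrm O(i^{-2})\), locally uniformly
in \(\theta\). At \(\theta=0\) the \(\eta\)-integral vanishes, and \(T^\infty\) is
unitriangular.
\end{proof}

\subsection{Choice of the nodes}

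For \(\alpha,\beta\in(0,\frac14)\), let \(\sigma\) be the probability measure with
density
\[
\mathbf 1_{[0,1]}+\frac1s\bigl(\mathbf 1_{[0,\alpha]}
-\mathbf 1_{[1-\alpha-\beta,1]}+\mathbf 1_{[1,1+\beta]}\bigr),
\qquad\text{and set}\qquad\theta=\int\frac{\mathrm d\sigma(t)}{1+t}.
\]

\begin{lemma}\label{lem:measure}
The numbers \(\alpha,\beta\) can be chosen so that \(\theta<\log2\),
\(\Phi(\theta)\ne0\) for each of the \(s\) residue classes, and
\begin{gather}
\int\log t\dd\sigma(t)=-1,\label{eq:critical}\\
\int\log\frac{t+1/\tau}{t+\tau}\dd\sigma(t)
<\int_\tau^1\log\frac{1/\tau-t}{t-\tau}\dd t,\qquad0<\tau<1.\label{eq:subcritical}
\end{gather}
\end{lemma}

\begin{proof}
Condition \eqref{eq:critical} reads
\[
\alpha\log\alpha+(1-\alpha-\beta)\log(1-\alpha-\beta)+(1+\beta)\log(1+\beta)=0.
\]
For small \(\beta>0\), the left-hand side is positive at \(\alpha=0\), negative at
\(\alpha=\frac14\), and strictly decreasing in between. The root
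\(\alpha(\beta)\) is continuous and tends to zero with \(\beta\).

Let \(\sigma_0\) be Lebesgue measure on \([0,1]\), and
\(H(t)=(\sigma-\sigma_0)([0,t])\). This function is positive on \((0,1-\beta)\),
negative on \((1-\beta,1+\beta)\), and zero afterwards. By \eqref{eq:critical},
\(\int H(t)\dd t/t=0\). For \(c>0\), the function \((t+1/t+c)^{-1}\) is below its
value at \(1-\beta\) on the first interval. It is above that value on the second,
because \(1+\beta<1/(1-\beta)\). Therefore
\[
I(c)=\int_0^\infty\frac{H(t)}{t+1/t+c}\,\frac{\mathrm dt}t<0.
\]
Integration by parts gives \(\theta-\log2=I(2)<0\) and
\[
\int\log\frac{t+1/\tau}{t+\tau}\dd(\sigma-\sigma_0)(t)=(1/\tau-\tau)\,I(\tau+1/\tau)<0.
\]
With \(\sigma_0\) in place of \(\sigma\), both sides of \eqref{eq:subcritical}
equal \((1/\tau-\tau)\log(1+\tau)-(1-\tau)\log\tau\). This proves
\eqref{eq:subcritical}. As \(\beta\to0\), the number \(\theta\) varies
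continuously and tends to \(\log2\) from below. It thus covers an interval, and
by Lemma~\ref{lem:limit} the zeros of \(\Phi\) can be avoided.
\end{proof}

Fix such \(\alpha,\beta\). Let \(m=\lfloor N/s\rfloor\) and
\(n''=\lfloor\beta m\rfloor\), and let \(n'=\alpha m+\mathrm O(\log N)\) be an
integer to be chosen. For \(w\) in a bounded subset of \(\Cx\), the points
\(x_1,\dots,x_N\) will be the numbers
\begin{equation}\label{eq:nodes}
s(\kappa_l+1+n)+\frac w{\log N},
\end{equation}
where the pairs \((l,n)\) are selected as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Start with all pairs such that \(1\le l\le s\) and \(0\le n<m\).
\item Remove those with \(l=1\) and \(m-n'-n''\le n<m\).
\item Add those with \(l=s\) and \(m\le n<m+n''+N-sm\).
\item Add those with \(l=s+1\) and \(0\le n<n'\).
\end{enumerate}
There are \(N\) points, and the empirical measure of the \(x_k/N\) tends to
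\(\sigma\). All estimates below are uniform in \(w\).

Let \(a_*\) be the entry of \(\ba\) of minimal real part, \(n_*\) its
multiplicity, and \(x_*=-sa_*\). By admissibility, for \(0\le j<s\) the function
\(\psi_{sd+j}\) has a pole of order \(n_*\) at \(x_*-sd\), and its other poles have
smaller real part. When \(d\ge0\), none of its poles lies in the set
\(\mathcal Y=\bigcup_ls(\kappa_l+1+\N_0)\).

Exactly \(s+1\) of the progressions in \eqref{eq:nodes} start at bounded points.
Hence
\[
\sum_k\frac1{x_k-x_*}=\Bigl(1+\frac1s\Bigr)\log N+\mathrm O(1),\qquad
\sum_k\frac1{|x_k-x_*|^2}=\mathrm O(1).
\]
These relations and Stirling's formula give, on compact sets disjoint from
\(\mathcal Y\),
\begin{equation}\label{eq:local}
\left|\frac{\omega(x)}{\omega(x_*)}\right|\asymp N^{-(1+1/s)\Re(x-x_*)},\qquad
\left|\frac{\psi_{N-1}(x)}{\psi_{N-1}(x_*)}\right|\asymp N^{-\Re(x-x_*)},
\end{equation}
and, locally uniformly in \(z\),
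\begin{equation}\label{eq:micro}
\frac{\omega(x_*+z/\log N)}{\omega(x_*)}\to\e^{-(1+1/s)z},\qquad
\frac{\psi_{N-1}(x_*+z/\log N)}{\psi_{N-1}(x_*)}\to\e^{-z}.
\end{equation}
Put \(c_0=\lim_{x\to x_*}(x-x_*)^{n_*}\psi_{s-1}(x)\ne0\) and
\(c_1=\frac12+\int t\dd\sigma(t)\), and define
\[
Z_N(w)=c_0\,\frac{\bigl((2+1/s)\log N\bigr)^{n_*-1}}{(n_*-1)!}\,
\frac{(-c_1N^2)^{s-1}}{(s-1)!}\,\frac1{\psi_{N-1}(x_*)\,\omega(x_*)}.
\]

\begin{lemma}\label{lem:tuning}
There are a sequence of integers \(N\) in one residue class modulo \(s\), a choice
of \(n'\), and a number \(\zeta\ne0\) such that
\[
Z_N(w)\to\zeta\e^{-(1+1/s)w},\qquad|\omega(x_*)|=N!\,N^{\mathrm O(1)}.
\]
If the parameters are real, one can take \(\zeta>0\).
\end{lemma}

\begin{proof}
Take first \(w=0\) and \(n'=\lfloor\alpha m\rfloor\). Stirling's formula gives
\(|\psi_{N-1}(x_*)|=N^{\mathrm O(1)}/N!\) and
\[
\log|\omega(x_*)|=N\log N+N\int\log t\dd\sigma(t)+\mathrm O(\log N).
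\]
By \eqref{eq:critical}, \(|\omega(x_*)|=N!\,N^{\mathrm O(1)}\), so
\(|Z_N(0)|=N^{\mathrm O(1)}\). Increasing \(n'\) by one replaces a point
asymptotic to \((1-\alpha-\beta)N\) by one asymptotic to \(\alpha N\). This
multiplies \(|Z_N(0)|\) by a factor tending to \((1-\alpha-\beta)/\alpha>2\).
Hence a change of \(\mathrm O(\log N)\) in \(n'\) brings \(|Z_N(0)|\) into a fixed
compact subset of \((0,\infty)\). For real parameters and large \(N\), one has
\(\psi_{N-1}(x_*)>0\), and the number of \(x_k\) below \(x_*\) is constant. Thus
\(Z_N(0)>0\) for one parity of \(N\). Pass to a convergent subsequence in one
residue class. The dependence on \(w\) follows from \eqref{eq:micro}.
\end{proof}

\subsection{Asymptotics of the determinant}

\begin{proposition}\label{prop:asymptotics}
For the points \eqref{eq:nodes}, along the sequence of Lemma~\ref{lem:tuning},
\[
D_N\longrightarrow\bigl(1-\zeta\e^{-(1+1/s)w}\bigr)\,\Phi(\theta)
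\]
locally uniformly in \(w\in\Cx\).
\end{proposition}

\begin{proof}
Set \(E=T-I-K\) and \(\hat x_k=\max\{1,\Re x_k\}\). Enlarge \(L\) so that
\(|x_k-\hat x_k|\le L\) for all \(k\). By Lemma~\ref{lem:tuning},
\(\prod_k\hat x_k=N!\,N^{\mathrm O(1)}\). Throughout, \(i=N-\nu\).

\smallskip\noindent\emph{Step 1: weights.}
Define
\[
Y_\mu(v)=\frac{\prod_{k=1}^N(v+\hat x_k+L)}{\prod_{l=\mu}^{N-1}(v-l-L)},\qquad
Y_\mu=\inf_{v\ge N+6L}Y_\mu(v)\ge1.
\]
The norm \(\|\sum_nh_nx^n\|_v=\sum_n|h_n|v^n\) on Laurent series is
submultiplicative, and \eqref{eq:u} gives \(\|1/u_l\|_v\le1/(v-l-L)\). Hence
\(\|\omega g_\mu\|_v\le Y_\mu(v)\), and \(|[\omega g_\mu]_+|\le Y_\mu\) on the disc
\(|x|\le N+2L\). Let \(X_\nu\) be the norm of \(\ell_\nu\) with respect to the
supremum norm on this disc. Then \(|K_{\nu\mu}|\le X_\nu Y_\mu\).

For \(\mu=\nu+j\), the definition gives \(Y_\nu/Y_\mu\le1/(i-j+3L+3)_j\). By
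Lemma~\ref{lem:reduction}, for \(j\ge2\),
\begin{equation}\label{eq:Tbound}
|T_{\nu\mu}|\frac{Y_\nu}{Y_\mu}\le\frac{(3L+1)_j}{(i-j+3L+3)_j}
\le\frac{(3L+1)(3L+2)}{i^2},
\end{equation}
where the last \(j-2\) factors of the numerator were compared with the first
\(j-2\) of the denominator. Therefore
\begin{equation}\label{eq:rows}
|E_{\nu\mu}|\frac{Y_\nu}{Y_\mu}\le\epsilon_\nu:=X_\nu Y_\nu+\frac C{(N-\nu)^2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the rows with large \(\nu\).}
If \(\nu>2L\), the rectangle \(\mathcal R_{\nu,N}\) encloses no \(x_k\), and
\eqref{eq:product} gives
\begin{equation}\label{eq:X}
X_\nu\le\frac{Ci^C\,i!}{\prod_k(\hat x_k+\nu-2L)}.
\end{equation}
Let \(\varepsilon\in(0,\alpha/2)\) be small and \(\nu_0>2L+s\) be large. Three
ranges are considered.

Let \(\nu\ge(1-\varepsilon)N\), and take \(v=N+i+6L\). The denominator of
\(Y_\nu(v)\) is at least \((2i)!/i!\), so
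\[
X_\nu Y_\nu\le Ci^C\binom{2i}i^{-1}
\exp\Bigl((2i+9L)\sum_k\frac1{\hat x_k+\nu-2L}\Bigr).
\]
Since \(\theta<\log2\), the sum is at most some fixed \(\theta'<\log2\) when
\(\varepsilon\) is small and \(N\) is large. Thus
\begin{equation}\label{eq:top}
X_\nu Y_\nu\le Ci^C\bigl(\e^{\theta'}/2\bigr)^{2i}.
\end{equation}

Let \(\varepsilon N\le\nu\le(1-\varepsilon)N\), and take \(v=N^2/\nu\). With
\(\tau=\nu/N\), Riemann sums give, uniformly in this range,
\[
\frac1N\log(X_\nu Y_\nu)\le\int\log\frac{t+1/\tau}{t+\tau}\dd\sigma(t)
-\int_\tau^1\log\frac{1/\tau-t}{t-\tau}\dd t+\mathrm o(1).
\]
By \eqref{eq:subcritical}, \(X_\nu Y_\nu\) is exponentially small in \(N\).

Let \(\nu_0\le\nu\le\varepsilon N\), and again take \(v=N^2/\nu\). Then
\(Y_\nu\le v^\nu\e^{CN^2/v}\le(CN^2/\nu)^\nu\) and \(i!\le N!\,(2/N)^\nu\). Keep
only the points with \(\nu\le\hat x_k\le\alpha N/2\), which form \(s+1\)
progressions of step \(s\), and use \(\log(1+y)\ge y-y^2\). This gives
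\[
\sum_k\log\Bigl(1+\frac{\nu-2L}{\hat x_k}\Bigr)
\ge(\nu-2L)\Bigl(1+\frac1s\Bigr)\log\frac N\nu-C\nu.
\]
Hence \eqref{eq:X} yields
\[
X_\nu Y_\nu\le N^C\bigl(C(\nu/N)^{1/s}\bigr)^\nu,
\]
with \(C\) independent of \(\varepsilon\) and \(\nu_0\). Choose
\(C\varepsilon^{1/s}\le\frac12\) and \(\nu_0>2sC\). Splitting at \(\nu=\sqrt N\)
shows that the sum of these bounds tends to zero. Together with the second
range,
\begin{equation}\label{eq:bulk}
\sum_{\nu_0\le\nu\le(1-\varepsilon)N}X_\nu Y_\nu\longrightarrow0.
\end{equation}

\smallskip\noindent\emph{Step 3: the rows with \(\nu<\nu_0\).}
Taking \(v=N^2\) gives \(Y_\nu=\mathrm O(N^{2\nu})\). Let \(L'\) be a large
constant such that the line \(\Re x=-L'\) contains no pole of any \(u_l\). The
poles of \(f_\nu\) to its left are enclosed by the boundary of
\([-N-L,-L']+\mathrm i[-L,L]\). On this contour the argument for
\eqref{eq:product} gives \(f_\nu=\mathrm O(N^CN!)\), while
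\[
|\omega(x)|\ge\prod_k(\hat x_k+L'-L)\ge N^{L'-C}N!
\]
for large \(N\). The exponents \(C\) do not depend on \(L'\). Fix \(L'\) so large
that these poles contribute \(\mathrm O(N^{-3\nu_0-2s})\) to \(X_\nu\).

The remaining poles are finitely many fixed poles of \(\psi_\nu\). Near them,
write \(f_\nu/\omega=\psi_\nu/(\psi_{N-1}\omega)\), and integrate over circles of
radius \(1/\log N\). Let \(\nu=sd+j\), with \(0\le j<s\). By \eqref{eq:local}, the
pole \(x_*-sd\) contributes
\[
\mathrm O\!\left(\frac{(\log N)^{n_*-1}N^{-(2s+1)d}}
{|\psi_{N-1}(x_*)\,\omega(x_*)|}\right)=\mathrm O\bigl(N^{2-2s-(2s+1)d}\bigr),
\]
because \(Z_N\) is bounded. The bounds for the other poles are smaller by a
power of \(N\). Consequently,
\begin{equation}\label{eq:bottom}
X_\nu Y_\nu=\mathrm O\bigl(N^{2(j+1-s)-d}\bigr).
\end{equation}
This is bounded for \(\nu=s-1\) and tends to zero for every other \(\nu<\nu_0\).

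\smallskip\noindent\emph{Step 4: the surviving entries.}
For \(y=N^2\eta\) with \(|\eta|=1\), one has
\(\omega(y)g_{s-1}(y)=y^{s-1}\bigl(\e^{-c_1/\eta}+\mathrm o(1)\bigr)\). Hence, for
bounded \(x\),
\[
[\omega g_{s-1}]_+(x)=\frac1{2\pi\mathrm i}\oint_{|y|=N^2}
\frac{\omega(y)g_{s-1}(y)}{y-x}\dd y\sim\frac{(-c_1N^2)^{s-1}}{(s-1)!}.
\]
By Step 3, only the pole \(x_*\) contributes to the limit of \(K_{s-1,s-1}\).
Substituting \(x=x_*+z/\log N\) and using \eqref{eq:micro} gives
\begin{equation}\label{eq:single}
K_{s-1,s-1}=Z_N(w)+\mathrm o(1).
\end{equation}
Next, \(\omega(\xi-N)/\omega(-N)\to\e^{-\theta\xi}\) locally uniformly in \(\xi\).
Thus, for fixed \(i,i'\),
\begin{equation}\label{eq:corner}
K_{N-i,N-i'}\longrightarrow K^\infty_{ii'}(\theta).
\end{equation}

It remains to separate these two blocks. Let \(N-\mu\) be fixed and put
\(W=|\omega(-N)|\). By \eqref{eq:X} and the choice \(v=N+6L\), one has
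\(X_\mu=\mathrm O(1/W)\) and \(Y_\mu=\mathrm O(W)\). Hence
\(E_{\mu,s-1}=\mathrm O(Y_{s-1}/W)\), and \eqref{eq:Tbound} gives
\(T_{s-1,\mu}=\mathrm o(W/Y_{s-1})\). For bounded \(x\),
\[
[\omega g_\mu]_+(x)=\omega(x)g_\mu(x)+\frac1{2\pi\mathrm i}
\oint_{\mathcal R_{\mu,N}}\frac{\omega(y)g_\mu(y)}{y-x}\dd y=\mathrm O(W/N).
\]
Use this estimate at the poles to the right of \(\Re x=-L'\), and the bound
\(Y_\mu\) at the others. Step 3 then gives
\(K_{s-1,\mu}=\mathrm O(N^{1-2s}W)=\mathrm o(W/Y_{s-1})\). Therefore
\begin{equation}\label{eq:cross}
E_{s-1,\mu}E_{\mu',s-1}\longrightarrow0\qquad\text{for fixed }N-\mu\text{ and }N-\mu'.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Let \(S_0=\{s-1\}\cup\{N-n_0,\dots,N-1\}\), with \(n_0\) fixed. By
\eqref{eq:single}, \eqref{eq:corner} and \eqref{eq:cross},
\[
\det(I+E)_{S_0}\longrightarrow\bigl(1-\zeta\e^{-(1+1/s)w}\bigr)
\det\bigl[T^\infty_{ii'}-K^\infty_{ii'}(\theta)\bigr]_{i,i'=1}^{n_0}.
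\]
By \eqref{eq:rows}, \eqref{eq:top}, \eqref{eq:bulk} and \eqref{eq:bottom}, the sum
\(\sum_\nu\epsilon_\nu\) is bounded, and
\(\limsup_N\sum_{\nu\notin S_0}\epsilon_\nu\le C/n_0\). Apply \eqref{eq:koch} and
Lemma~\ref{lem:reduction}, and let \(n_0\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
On any fixed disc, \(D_N\) is holomorphic in \(w\) for large \(N\). Since
\(\zeta\Phi(\theta)\ne0\), the limit in Proposition~\ref{prop:asymptotics} has a
simple zero. By Hurwitz's theorem, \(D_N\) vanishes at some bounded \(w=w_N\). For
real parameters, \(D_N\) is real for real \(w\), and the limit changes sign
because \(\zeta>0\). In that case \(w_N\) can be taken real.

\smallskip\noindent\emph{Proof of \textup{(i)}.}
Since \(s\ge2\), the operations (b) and (c) act on different progressions. The
points \eqref{eq:nodes} therefore form the set \(s\mathcal X_{\bn}\) for a
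multi-index \(\bn\) and the column parameters \(\kappa_l+w/(s\log N)\). Take
\(\varepsilon_N=w_N/(s\log N)\). The shifted tuple is admissible for large \(N\).
Density follows because the hypotheses of the theorem hold on a dense subset of
each parameter space.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
For \(s=1\) the first progression has a gap, which is removed by Fekete's lemma
\cite[Chapter~2]{Pinkus}. This lemma concerns a real matrix with \(n\) rows. It
states that all minors of order \(n\) are positive, provided that those on
consecutive columns are positive and that all minors of order \(n-1\) on the
first \(n-1\) rows are positive.

Increase \(\kappa_0\) so that all \(\kappa_0+a_\rho\) and \(\kappa_0+b_j\) are
positive. Suppose that every admissible \(\bk'\in(\kappa_0,\infty)^p\) gives a
perfect system. Taking \(\kappa_2'=\kappa_1'+\frac12\), \(\bmm=n\be_1\) and
\(\bn=(\lceil n/2\rceil,\lfloor n/2\rfloor,0,\dots,0)\) gives
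\[
\det\bigl[\psi_\nu(t+l/2)\bigr]_{\nu,l=0}^{n-1}\ne0,\qquad t>\kappa_0+1,\quad n\ge1.
\]
By continuity, the sign depends only on \(n\). After the \(\psi_\nu\) are
multiplied by suitable signs, all these determinants are positive. Fekete's
lemma and induction on \(n\) show that \(\det[\psi_\nu(x_k)]_{\nu<n}\ne0\) for any
\(n\) distinct points \(x_k\) of \(t+\frac12\N_0\), whenever \(t>\kappa_0+1\). Now
carry out the construction above with \(\kappa_1=\kappa_0+1\) and
\(\kappa_2=\kappa_0+\frac32\). For large \(N\) and \(w=w_N\), the points
\eqref{eq:nodes} lie in such a lattice and \(D_N=0\), a contradiction.
\end{proof}

\begin{corollary}[Real classification]\label{cor:classification}
Let \(0\le r<q\) and \(p>q-r\). Fix real \(\ba,\bb\), with the \(b_j\) distinct and
no \(a_\rho-b_j\) an integer. There exists \(\kappa_0\) such that the system is
perfect for all admissible \(\bk\in(\kappa_0,\infty)^p\) if and only if \(r=0\).
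\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:pure} with Theorem~\ref{thm:dense}.
\end{proof}

\section{Conclusions and outlook}
\label{sec:conclusions}

The near-diagonal restriction is not needed, either for explicit formulas for
the two polynomial vectors or for normality. All balanced pairs are strongly
normal in the positive region when \(r=0\), and under the inequalities
\eqref{eq:chamber} for every \(r\). For \(1\le r\le q-2\) and \(p>q-r\), the perfect
tuples have full measure and include a dense set of rational tuples, but they
have empty interior. In that range no sufficient condition for perfectness can
be open in the usual topology, although \eqref{eq:chamber} is open in the
non-archimedean one.

The following problems are left unsolved.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Decide whether the non-perfect tuples are dense when \(r=q-1\ge1\) and
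\(p\ge2\). The points \eqref{eq:nodes} do not come from a multi-index in this
case.
\item Decide whether an open set of real perfect tuples exists when \(r\ge1\) and
\(p\le q-r\). A positive answer would show that the hypothesis \(p>q-r\) in
Theorem~\ref{thm:dense} is optimal.
\item For \(r\ge1\), determine the tuples for which every balanced pair is weakly
normal. Theorem~\ref{thm:dense} concerns strong normality only.
\end{enumerate}

\end{document}
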